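\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Large deviations in degenerate environments]
{Quenched large deviations for random walks in degenerate i.i.d.\ environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract:}
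We prove a quenched large deviation principle (LDP) for the velocity of a nearest neighbor random walk in an i.i.d.\ environment on $\Z^d$, $d\ge2$, where transition probabilities may vanish and steps may be irreversible. Ellipticity is replaced by a condition that excludes traps: at every site, some step into a fixed orthant has probability bounded away from zero. This covers balanced environments, directed environments, and every environment with finitely many values that does not trap the walk.

The rate function is deterministic and convex, and is given by an entropy formula. We obtain the formula from the entropy penalization method that Berger, Mukherjee and Okamura developed for percolation clusters. Their geometric input, a bound on chemical distances, is not available for one-way steps. We replace it by a steering argument and a concentration estimate in half-spaces.}
\end{quote}

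\section{Motivation and introduction}

Attach to the sites $x\in\Z^d$, $d\ge2$, i.i.d.\ probability vectors $\omega_x$ on $\cU=\{\pm e_1,\dots,\pm e_d\}$. We write $\P$ for the law of $\omega=(\omega_x)$ on the space $\Omega$ of environments, and $(\tau_x\omega)_y=\omega_{x+y}$. Under the quenched law $P^\omega_x$, the walk $(X_n)$ starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega_y(e)$. The environment is \emph{elliptic} if these probabilities are almost surely positive, and \emph{degenerate} otherwise. Degenerate environments have been studied by Holmes and Salisbury (\cite{HS14,HS26}), with emphasis on the velocity. Berger and Deuschel (\cite{BD14}) proved a quenched invariance principle in the balanced case.

Quenched large deviations are well understood under ellipticity. The case $d=1$ goes back to Greven and den Hollander (\cite{GdH94}) and to Comets, Gantert and Zeitouni (\cite{CGZ00}). In higher dimensions, Zerner (\cite{Z98}) treated nestling environments in which each $\log\omega_0(e)$ has $d$ moments, and Varadhan (\cite{V03}) treated uniformly elliptic ones. Following Kosygina, Rezakhanlou and Varadhan (\cite{KRV06}), variational formulas were obtained by Rosenbluth (\cite{R06}), Yilmaz (\cite{Y09}), and Rassoul-Agha, Sepp\"al\"ainen and Yilmaz (\cite{RS11,RSY13}). These works need every step of the model to be possible at every site.

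Vanishing probabilities have been handled on percolation clusters by Kubota (\cite{K12}), Mourrat (\cite{M12}), and Berger, Mukherjee and Okamura (\cite{BMO}). See \cite{BMM} for continuum clusters. There an open edge can be crossed in both directions, and chemical distance estimates take the place of ellipticity. For one-way edges, the closest result we know is that of Garet, Gou\'er\'e and Marchand (\cite{GGM17}) on counting paths in oriented percolation. It relies on the supercritical theory of that particular model.

In a general degenerate environment the walk may be unable to return to a site, or to move in some directions at all. The set of possible directions can undergo phase transitions as the law varies. To our knowledge the quenched LDP has remained open here, even for balanced environments and for environments with two values. The aim of this article is to prove it without any information on which phase the environment is in.

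\subsection{The environments under consideration.}
We impose three conditions.

\smallskip
\noindent{\bf Assumption 1.} After reflecting some coordinate axes if necessary, there is $\kappa>0$ such that $\max_{1\le i\le d}\omega_0(e_i)\ge\kappa$ almost surely.

\noindent{\bf Assumption 2.} For every $i$, $\P\big(\omega_0(e_i)+\omega_0(-e_i)>0\big)>0$.

\noindent{\bf Assumption 3.} With positive probability, $\omega_0$ is not a point mass.
\smallskip

Assumption 2 says that the model is $d$-dimensional. Assumption 3 excludes only a trivial case. If it fails under Assumption 1, the path is a function of $\omega$ with i.i.d.\ increments, and the LDP reduces to the law of large numbers. Assumption 1 holds in the following models.

\smallskip
\noindent$\bullet$ {\bf Balanced environments}, where $\omega_0(e)=\omega_0(-e)$. Take $\kappa=1/(2d)$.

\noindent$\bullet$ {\bf Directed environments}, where $\omega_0$ is supported on $\{e_1,\dots,e_d\}$ and is otherwise arbitrary. Take $\kappa=1/d$.

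\noindent$\bullet$ {\bf Finitely valued environments without traps.} Let $\omega_0$ take finitely many values. If Assumption 1 fails, then with positive probability each corner of $\{0,1\}^d$ gives probability zero to its $d$ outward steps. So Assumption 1 holds exactly when no finite set can trap the walk (compare \cite{HS14}). An example is the \emph{orthant model}, in which $\omega_0$ is uniform on $\{e_i\}_i$ with probability $p$ and uniform on $\{-e_i\}_i$ otherwise. Every $p$ is covered, including the critical ones.

\section{Main results}

\subsection{Invariant measures and their entropy.}
Let $\mathcal D$ be the set of measurable $q:\Omega\times\cU\to[0,\infty)$ such that $\varrho=\sum_eq(\cdot,e)$ has mean one. We regard $q$ as the joint density of the environment seen from the particle and the next step. Its \emph{velocity} and \emph{relative entropy} are
$$
\xi(q)=\E\sum_eq(\omega,e)\,e,\qquad
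\mathfrak I(q)=\E\sum_eq(\omega,e)\log\frac{q(\omega,e)}{\varrho(\omega)\,\omega_0(e)}\in[0,\infty].
$$
Write $\nabla_eg=g\circ\tau_e-g$. We call $q$ \emph{invariant} if $\E\sum_eq(\cdot,e)\nabla_eg=0$ for all bounded measurable $g$, and we let $\mathcal M$ be the set of such $q$. Put
$$
J(v)=\inf\{\mathfrak I(q):q\in\mathcal M,\ \xi(q)=v\},\qquad
\overline H(\theta)=\sup_{q\in\mathcal M}\{\theta\cdot\xi(q)-\mathfrak I(q)\}.
$$
Thus $J$ is convex and $\overline H$ is its Legendre transform $J^\star$. Finally, for $g:\Omega\to\R$ let
$$
L_\theta(g)=\log\sum_e\omega_0(e)\exp\{\theta\cdot e+\nabla_eg\}.
$$

\subsection{The quenched large deviation principle.}
Assumptions 1--3 are in force from now on.

\begin{theorem}[Quenched LDP for the velocity]\label{thm-ldp}
For $\P$-almost every $\omega$, the laws of $X_n/n$ under $P_0^\omega$ satisfy an LDP with the deterministic convex rate function $I=J^{\star\star}$. That is,
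$$
-\inf_{A^\circ}I\le\liminf_{n\to\infty}\frac1n\log P_0^\omega\Big(\frac{X_n}n\in A\Big)
\le\limsup_{n\to\infty}\frac1n\log P_0^\omega\Big(\frac{X_n}n\in A\Big)\le-\inf_{\overline A}I
$$
for every Borel set $A\subset\R^d$.
\end{theorem}

\begin{theorem}[Logarithmic moment generating function]\label{thm-mgf}
Almost surely, for all $\theta\in\R^d$,
$$
\lim_{n\to\infty}\frac1n\log E_0^\omega\big[\e^{\theta\cdot X_n}\big]
=\overline H(\theta)=\inf_g\ \esssup_\P L_\theta(g),
$$
where the infimum runs over all measurable $g:\Omega\to\R$.
\end{theorem}

\begin{remark}
Apart from Assumption 1, nothing is required of the small values of $\omega_0(e)$. We do not treat environments with traps, or those in which the cost of escaping from a site is unbounded. In particular, Theorem \ref{thm-ldp} does not contain the results quoted above for percolation clusters or for non-uniformly elliptic environments.
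\end{remark}

\subsection{Comparison with earlier proof techniques.}
The idea we take from \cite{BMO} is to subtract $\eps$ times the entropy of $\varrho$ in the definition of $\overline H$. This makes the variational problem compact. A min-max argument then yields bounded functions $g$ for which $L_\theta(g)$ exceeds $\overline H(\theta)$ by only $O(\eps)$, in the sense of exponential moments. That step does not use ellipticity, and it carries over (Lemma \ref{lem-minmax}).

In \cite{BMO} the gradients of these functions are bounded on both sides, because edges are two-way, and they converge to the gradient of a sublinear corrector. With one-way steps only one side is controlled, so this passage to the limit is not available. We keep the functions $g$ and test them along paths that are steered to follow a straight line. The resulting estimate does not depend on $\|g\|_\infty$ (Lemma \ref{lem-track}).

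The existence of the limit also needs a separate argument. We cut a path into pieces that lie in half-spaces, in the manner of Hammersley and Welsh (\cite{HW62}) and Neveu and Pitman (\cite{NP89}). We chain independent pieces by a regeneration scheme like that of Sznitman and Zerner (\cite{SZ99}), and apply the second moment method of Kesten and Hammersley (\cite{K73,H74}). The point is that steering works towards \emph{both} sides of suitably chosen hyperplanes, whichever directions the walk can or cannot take.

Section \ref{sec-lb} contains the lower bounds, Section \ref{sec-ub} the upper bound, and Section \ref{sec-eq} the variational formulas. The theorems are deduced in Section \ref{sec-end}.

\section{Lower bounds}\label{sec-lb}

We write $|x|$ for the Euclidean norm and call $\langle x\rangle=x_1+\dots+x_d$ the \emph{level} of $x$. Constants $c,C>0$ may depend on $\P$ and on fixed parameters, but not on the scale. A sequence of events $A_n$ is \emph{negligible} if $\P(A_n)=O(n^{-b})$ for every $b$. Unions of polynomially many translates of such events are negligible.

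Let $u_n(\theta,\omega)=\log E_0^\omega[\e^{\theta\cdot X_n}]$. Then $|u_{n+1}-u_n|\le|\theta|$, and $u_n/n$ is $1$-Lipschitz in $\theta$. Define
\begin{equation}\label{def-Lambda}
\Lambda(\theta)=\sup\big\{\lambda:\ \text{the events }\{u_n(\theta)<\lambda n\}\text{ are negligible}\big\}.
\end{equation}
The function $\Lambda$ is $1$-Lipschitz and $\Lambda(0)=0$. By the Borel--Cantelli lemma, $\liminf u_n/n\ge\Lambda$ almost surely.

If $\omega_0(e_i)=0$ almost surely, we may reflect the $i$-th axis without affecting Assumption 1. After doing so and decreasing $\kappa$, we call the step $e$ \emph{open} at $x$ if $\omega_x(e)\ge\kappa$, and we have the following properties.
\begin{itemize}
\item At every site, at least one of $e_1,\dots,e_d$ is open.
\item Each $e_i$ is open with positive probability.
\item With positive probability, two different steps are open at $0$.
\end{itemize}
A path is \emph{open} if all its steps are. Given $\theta$ and $\lambda$, the \emph{weight} of a path $\gamma=(\gamma_0,\dots,\gamma_m)$ is
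$$
w_\lambda(\gamma)=\e^{\theta\cdot(\gamma_m-\gamma_0)-\lambda m}\prod_{i<m}\omega_{\gamma_i}(\gamma_{i+1}-\gamma_i).
$$
Weights multiply under concatenation. An open path with $m$ steps has weight at least $\e^{-C_0m}$, where $C_0=|\theta|+|\lambda|+\log(1/\kappa)$.

\subsection{Steering.}
\begin{lemma}\label{lem-steer}
There is a closed ball $\cK\subset(0,\infty)^d$ of positive radius in the hyperplane $\{\langle k\rangle=3\}$ with the following property. For every $k\in\cK$ there are random sites $S_0=0,S_1,S_2,\dots$ such that:
\begin{itemize}
\item[(i)] $\langle S_t\rangle=3t$, and an open path of at most five steps leads from $S_t$ to $S_{t+1}$;
\item[(ii)] $S_{t+1}$ is determined by $S_t$ and by the environment at sites of levels $3t,3t+1,3t+2$ within $\ell^1$-distance $4$ of $S_t$;
\item[(iii)] $\P(|S_t-tk|\ge r)\le C\e^{-cr}$, uniformly in $t$, $r$ and $k$.
\end{itemize}
\end{lemma}

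\begin{proof}
Consider the open paths from $0$ with at most five steps, whose last site has level $3$ and whose other sites have levels in $\{0,1,2\}$. Let $\Gamma\neq\emptyset$ be the set of their endpoints. Let $M$ be the convex set of all means $\E\zeta$, where $\zeta$ is a random point in the convex hull of $\Gamma$.

We first find two distinct sites $y,y'$ of level $2$ that are both reached, with positive probability, by open paths of at most four steps using only the environment at levels $0$ and $1$. If $e_i$ and $e_j$, $i\ne j$, can be open together, take $y=2e_i$ and $y'=2e_j$. Otherwise some $e_i$ and $-e_j$ can be open together. Choose $l\ne j$ and use the paths
$$
0\to e_l\to e_l+e_i,\qquad 0\to e_l\to e_l-e_j\to2e_l-e_j\to2e_l-e_j+e_i.
$$
They impose conditions at four distinct sites, and each condition has positive probability.

For any $a,b$, the set $\Gamma$ therefore contains both $y+e_a$ and $y'+e_b$ with positive probability. No nonzero $\nu$ with $\langle\nu\rangle=0$ is orthogonal to all the vectors $y-y'+e_a-e_b$. Hence $\E\max_{\zeta\in\Gamma}\nu\cdot\zeta>\E\min_{\zeta\in\Gamma}\nu\cdot\zeta$ for all such $\nu$, so $M$ has nonempty interior in the hyperplane. Choosing three times uniformly among the open steps $e_i$ gives a point of $M$ with positive coordinates. Thus $M$ contains a ball in $(0,\infty)^d$ of some radius $2\alpha>0$. Let $\cK$ be the concentric ball of radius $\alpha$.

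Put $D_t=S_t-tk$. Let $S_{t+1}-S_t$ be the point $\zeta\in\Gamma(\tau_{S_t}\omega)$ that minimizes $D_t\cdot\zeta$, with ties broken lexicographically. This gives (i) and (ii). Conditionally on the levels below $3t$, the mean of $D_t\cdot(D_{t+1}-D_t)$ is at most $-\alpha|D_t|$. Also $|D_{t+1}-D_t|\le10$. So $|D_t|$ has conditional drift at most $-\alpha/2$ whenever $|D_t|\ge100/\alpha$. As in \cite{H82}, a Taylor expansion gives, for small $c$,
$$
\E\,\e^{c|D_{t+1}|}\le(1-c\alpha/4)\,\E\,\e^{c|D_t|}+C.
$$
This implies (iii).
\end{proof}

\subsection{The lower bound for the velocity.}
The next argument is a form of Blackwell's approachability (\cite{B56}). It needs no differentiability of $\Lambda$.

\begin{lemma}\label{lem-lb}
If $\Lambda^\star(v)<\infty$ and $\delta>0$, then the events
$$
\big\{P_0^\omega(|X_n-nv|\le\delta n)<\e^{-n(\Lambda^\star(v)+\delta)}\big\}
$$
are negligible.
\end{lemma}

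\begin{proof}
Note that $|v|\le1$ and $\Lambda^\star(v)\ge0$. Let $\sigma=\delta/4$, fix a large integer $N$, and put $m=\lfloor n/N\rfloor$. Apply \eqref{def-Lambda} to a finite net of values of $\theta$. Outside a negligible event, for all $|x|\le n$ and $|\theta|\le2\sigma N$ there is a site $y$ with
$$
\log P_x^\omega(X_m=y)+\theta\cdot(y-x)\ge m(\Lambda(\theta)-\sigma).
$$
In terms of $z=(y-x)/m-v$ and $p=-m^{-1}\log P_x^\omega(X_m=y)\ge0$, this gives
$$
p\le\Lambda^\star(v)+\sigma+\theta\cdot z,\qquad|z|\le2.
$$
Starting from $0$, make $N$ such moves. In the $i$-th move use $\theta=-\sigma Z_{i-1}$, where $Z_i=z_1+\dots+z_i$. Since $2Z_{i-1}\cdot z_i=|Z_i|^2-|Z_{i-1}|^2-|z_i|^2$, summation yields
$$
\sum_{i\le N}p_i+\frac\sigma2|Z_N|^2\le N(\Lambda^\star(v)+3\sigma).
$$
For large $N$ it follows that $|Z_N|\le\delta N/2$. The walk makes these moves with probability at least $\e^{-n(\Lambda^\star(v)+3\sigma)}$. The remaining $n-Nm<N$ steps may be arbitrary.
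\end{proof}

\subsection{Loops.}
\begin{lemma}\label{lem-loop}
Fix $\theta$. Almost surely, for every $\lambda$, $m$, finite $Q\subset\Z^d$ and $x\in Q$, the $m$-step paths from $x$ that stay in $Q$ have total weight at most
$$
(C(m+1))^{|Q|}\,\e^{-(\lambda-\Lambda(\theta))m}.
$$
\end{lemma}

\begin{proof}
We claim that almost surely $P_x^\omega(X_m=x)\le\e^{m\Lambda(\theta)}$ for all $x$ and $m$. Otherwise there are $m$ and $\lambda_1>\lambda_2>\Lambda(\theta)$ such that $P_0^\omega(X_m=0)\ge\e^{\lambda_1m}$ with positive probability.

Let $p_m^+(\omega)$ be the quenched probability that $X_m=0$ and that the walk visits no negative level before time $m$. Restarting a loop at its lowest site gives
$$
P_0^\omega(X_m=0)^l\le P_0^\omega(X_{lm}=0)\le lm\sum_{|z|\le lm}p^+_{lm}(\tau_z\omega).
$$
So for some $m'=lm$, the event $F=\{p^+_{m'}\ge\e^{\lambda_2m'}\}$ has positive probability. It depends only on the levels $0,\dots,m'$.

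Now follow the first open step among $e_1,\dots,e_d$ at each site, and test $F$ after every $m'+1$ steps. These tests are independent. Outside a negligible event, one of the first $\sqrt n$ of them succeeds. Repeating the loops at that site gives $u_n\ge\lambda_2n-C\sqrt n$. This contradicts \eqref{def-Lambda} and proves the claim.

It suffices to prove the lemma for $\lambda=\Lambda(\theta)$. By cutting at last visits, a path in $Q$ decomposes into a self-avoiding path with a loop attached at each site. There are at most $(2d)^{|Q|}$ self-avoiding paths, each of weight at most $C^{|Q|}$. There are at most $(m+1)^{|Q|}$ choices for the lengths of the loops. By the claim, the loops with a given base and length have total weight at most $1$.
\end{proof}

\section{The upper bound}\label{sec-ub}

Throughout this section, $\theta$ and $\lambda>\Lambda(\theta)$ are fixed.

\subsection{Admissible half-spaces.}
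A linear form $\phi$ with integer coefficients is \emph{admissible} if $\phi(k_\phi)>0$ for some $k_\phi$ in the relative interior of $\cK$. Since $d\ge2$, the real forms that take both signs on this interior make up a nonempty open set. We can therefore fix linearly independent $\phi_1,\dots,\phi_d$ such that \emph{all $2d$ forms $\pm\phi_i$ are admissible}. Let
$$
Q_R=\{x\in\Z^d:\max_i|\phi_i(x)|\le R\}.
$$

Until Section \ref{sec-ub-final} we fix one such form $\phi$, and call $\phi(x)$ the \emph{height} of $x$. Put $\|\phi\|=\max_i|\phi(e_i)|$. As $k_\phi$ has positive coordinates, there is $e_\phi\in\{e_1,\dots,e_d\}$ with $\phi(e_\phi)>0$. A path $\gamma$ with $m$ steps is an \emph{$h$-bridge} if
$$
0\le\phi(\gamma_i-\gamma_0)<h\ \text{ for }i<m,\qquad\phi(\gamma_m-\gamma_0)\ge h.
$$

\begin{lemma}\label{lem-geo}
There are $C_1\ge1$, $\alpha'>0$, events $\cX_s$, and decreasing events $\cE_s$ $(s\in\N)$ with intersection $\cE$, for which the following hold.
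\begin{itemize}
\item[(a)] $\P(\cX_s^c)\le C\e^{-cs}$. On $\cX_s$, for every $r\ge s$, there is an open path from $0$ with at most $C_1r$ steps that stays at heights $\ge-s$ and ends at its first site of height $\ge r$.
\item[(b)] $\P(\cE)>0$ and $\P(\cE_s\setminus\cE)\le C\e^{-cs}$. The event $\cE_s$ depends only on sites with heights in $[0,C_1s)$. On $\cE$, for every $h\ge1$, there is an open $h$-bridge from $0$ with at most $C_1h$ steps.
\item[(c)] Let $T$ be large, $s\le\sqrt T$, and let $x\in\Z^d$ satisfy $|x-Tk_\phi|\le\alpha'T$. Then $\phi(x)\ge cT$. Moreover, with probability at least $c$, the event $\cE_s$ occurs and there is an open $\phi(x)$-bridge from $0$ to $x$ with at most $C_1T$ steps.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $(S_t)$ be steered with $k=k_\phi$, and take
$$
\cX_s=\{\phi(S_t)\ge5\|\phi\|-s+t\phi(k_\phi)/2\text{ for all }t\}.
$$
The probability bound follows by summing Lemma \ref{lem-steer}(iii) over $t$.

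(b) Let $(S'_t)$ be the same steered sequence started at $Ke_\phi$, with $K$ a large constant. Let $\cE_s$ be the event that $e_\phi$ is open at $0,e_\phi,\dots,(K-1)e_\phi$, and that
$$
\phi(S_t')\ge5\|\phi\|+t\phi(k_\phi)/2\quad\text{for all }t\le s.
$$
The two requirements concern disjoint sets of levels, so they are independent. By (a), the second holds for all $t$ with probability at least $1/2$. Summing Lemma \ref{lem-steer}(iii) over $t>s$ bounds $\P(\cE_s\setminus\cE)$. As long as the displayed inequality holds, the next stage inspects only sites of nonnegative height. The remaining assertions follow.

(c) The bound on $\phi(x)$ is clear for small $\alpha'$. We may take $s=\lfloor\sqrt T\rfloor$. Condition on the levels below $\langle S'_s\rangle=K+3s$, and suppose that $\cE_s$ occurs. For integer constants $K_1,K_2$ to be chosen, put
$$
z=x-K_2e_\phi-(K_1+5)(1,\dots,1).
$$
If $\alpha'$ is small and $T$ is large, then $z-S_s'=T'k'$, where $T'\le2T$, $k'\in\cK$ and $\phi(k')\ge\phi(k_\phi)/2$. Steer from $S'_s$ with velocity $k'$ for $\lfloor T'\rfloor$ stages. Fix a small $c'>0$. By Lemma \ref{lem-steer}(iii), we can choose $K_1$, independently of $K_2$, so that with probability at least $1/2$ the deviation from the line at each stage $t$ is at most
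$$
K_1+c'\min(t,\lfloor T'\rfloor-t).
$$
On this event the path stays at heights between $\phi(S_s')-CK_1>0$ and $\phi(z)+CK_1$. It ends within distance $K_1+5$ of $z$.

From there, at most $d(2K_1+10)$ steps in the directions $e_1,\dots,e_d$ lead to $x-K_2e_\phi$, and $K_2$ steps $e_\phi$ then lead to $x$. These steps start at distinct sites in levels not yet inspected. So they are all open with probability bounded below. If $K_2$ is large in terms of $K_1$, every site before $x$ has height less than $\phi(x)$.
\end{proof}

\subsection{Concentration for bridges.}
Let $\P_0=\P(\cdot\,|\,\cE)$. For $y\in\Z^d$ and $m\le h^{3d}$, consider the total weight of the $m$-step $h$-bridges from $0$ to $y$. Let $B_h\in[-\infty,\infty)$ be the maximum over $(y,m)$ of its logarithm. It depends only on sites with heights in $[0,h)$. With $A=C_0C_1$, we have $B_h\ge-Ah$ on $\cE$ for large $h$. Set
$$
Y_h=\max\{-A,\min\{A,B_h/h\}\}.
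$$

\begin{lemma}\label{lem-chain}
Let $h$ be large and $s=\lfloor h^{1/4}\rfloor$. There are random sites $y_0=0,x_1,y_1,x_2,\dots$ with the following properties.
\begin{itemize}
\item[(i)] On $\{\phi\ge0\}$, each $\tau_{x_i}\omega$ has law $\P(\cdot\,|\,\cE_s)$. The variables $B^{(i)}=B_h(\tau_{x_i}\omega)$ are i.i.d.
\item[(ii)] Fix $b$. Outside an event that is negligible in $h$, the following hold for all $i\le h^b$. We have $B^{(i)}\ge-Ah$, and this maximum is attained by bridges from $x_i$ to $y_i$. An open path with at most $C\sqrt h$ steps leads from $y_{i-1}$ to $x_i$. Finally, $\tau_{y_i}\omega\in\cX_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cF_t=\sigma(\omega_z:\phi(z)<t)$. Suppose that $y=y_{i-1}$ has been constructed, that $\phi(y)$ is a stopping time, and that $y$ is $\cF_{\phi(y)}$-measurable. For $j\ge1$ put
$$
r_j=j(C_1s+\|\phi\|),\qquad t_j=\phi(y)+r_j.
$$
Consider the open paths from $y$ with at most $C_1r_j$ steps that end at their first site of height $\ge t_j$. Let $z_j$ be the lexicographically smallest of their endpoints. If there is no such path, let $z_j$ be the first site of height $\ge t_j$ on the ray $y+\N e_\phi$.

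The site $z_j$ is $\cF_{t_j}$-measurable. The event $\{\tau_{z_j}\omega\in\cE_s\}$ belongs to $\cF_{t_{j+1}}$, and its conditional probability given $\cF_{t_j}$ is $\P(\cE_s)$. Let $j_i$ be the first $j$ for which it occurs, and put $x_i=z_{j_i}$. Then the half-space seen from $x_i$ has law $\P(\cdot\,|\,\cE_s)$ and is independent of the earlier rounds.

Let $y_i$ be the endpoint in a maximizer for $B^{(i)}$, chosen by a fixed rule. If $B^{(i)}=-\infty$, take instead the first site of height $\ge\phi(x_i)+h$ on $x_i+\N e_\phi$. Since $C_1s\le h$, the whole round is determined by the heights below $\phi(x_i)+h\le\phi(y_i)$. So the construction can be repeated, and (i) follows.

Outside a negligible event, $j_i\le s$ and $\tau_{x_i}\omega\in\cE$ for all $i\le h^b$. In that case all the sites involved lie within distance $h^{b+3d+1}$ of $0$. Outside another negligible event, $\tau_y\omega\in\cX_s$ for every $y$ within this distance. Then the paths that define the sites $z_j$ exist, and for $j\le s$ they have at most $Cs^2$ steps. This proves (ii).
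\end{proof}

\begin{prop}\label{prop-kesten}
For $a>0$, let $h_j=h_j(a)=\lfloor a2^j-2^{2j/3}\rfloor$, which is positive for large $j$. For every $\eta>0$,
$$
\sum_j\P_0(B_{h_j}\ge\eta h_j)<\infty.
$$
\end{prop}

\begin{proof}
{\bf Step 1: The variances are summable.} Apply Lemma \ref{lem-chain} with $h=h_j$. Write $h'=h_{j+1}$ and $Y^{(i)}=Y_h(\tau_{x_i}\omega)$, and note that $h'-2h$ is positive and of order $h^{2/3}$. On the good event, concatenate the optimal bridges from $x_1$ to $y_1$, the open path to $x_2$, and the optimal bridges from $x_2$ to $y_2$. Then continue to height $\phi(x_1)+h'$ by Lemma \ref{lem-geo}(a).

This produces $h'$-bridges from $x_1$ with a common endpoint and a common length, which is at most $(h')^{3d}$. Hence
$$
B_{h'}(\tau_{x_1}\omega)\ge B^{(1)}+B^{(2)}-Ch^{2/3}.
$$
As $B^{(i)}\ge hY^{(i)}$ on the good event, we get
$$
Y_{h'}(\tau_{x_1}\omega)\ge\tfrac12\big(Y^{(1)}+Y^{(2)}\big)-Ch^{-1/3}.
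$$
The laws $\P(\cdot\,|\,\cE_s)$ and $\P_0$ are within $C\e^{-cs}$ in total variation. So the variables $U_j=A-Y_{h_j}\in[0,2A]$ satisfy
$$
\E_0U_{j+1}\le\E_0U_j+C2^{-j/3},\qquad
\E_0U_{j+1}^2\le\E_0U_j^2-\tfrac12\mathrm{Var}_0(U_j)+C2^{-j/3}.
$$
Thus $\E_0Y_{h_j}$ converges to a limit $\bar y$, and $\sum_j\mathrm{Var}_0(Y_{h_j})<\infty$. By Chebyshev's inequality, it remains to show that $\bar y\le0$.

{\bf Step 2: $\bar y\le0$.} Suppose that $\bar y>0$. Given a large $n$, let $h$ be the largest $h_j$ with $h^{4d}\le n$. Apply Lemma \ref{lem-chain} with $b=4d+1$. On the good event, a round from $y_{i-1}$ to $y_i$ has at most $2n^{3/4}$ steps. Let $N$ be the first round at which the total length $n'$ is at least $n$. Then
$$
n^{1/4}/2\le N\le n,\qquad n'\le n+2n^{3/4}.
$$
By Hoeffding's inequality, outside a negligible event $\sum_{i\le l}Y^{(i)}\ge l\bar y/2$ for all $l\ge n^{1/4}/2$. The concatenated paths then have total weight at least $\exp\{N(h\bar y/2-C\sqrt h)\}\ge1$. So $u_{n'}\ge\lambda n'$, and hence $u_n\ge\lambda n-Cn^{3/4}$. This gives $\Lambda(\theta)\ge\lambda$, a contradiction.
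\end{proof}

\subsection{A bound that is uniform in the starting point.}
A path $\gamma$ with $m$ steps is a \emph{$\phi$-climb with drop $r$} if
$$
\phi(\gamma_0)\le\phi(\gamma_i)\le\phi(\gamma_m)+r\quad\text{for all }i.
$$

\begin{prop}\label{prop-unif}
Fix $\eta>0$. Almost surely, the following holds for all large $R=2^j$. For all $x,y\in Q_R$, $m\ge0$ and integers $0\le r\le R$, the $m$-step $\phi$-climbs with drop $r$ from $x$ to $y$ in $Q_R$ have total weight at most $\e^{\eta R+Ar}$.
\end{prop}

\begin{proof}
For $m\ge R^{2d}$ this follows from Lemma \ref{lem-loop}, because $\lambda>\Lambda(\theta)$. Call $(x,y,m,r)$ \emph{bad} if $m<R^{2d}$ and the bound fails.

Let $\delta=\eta/(6A)$ and $T=\delta R$. Cover $Q_R$ by a bounded number of sets $D$, each with a site $z_D$ such that $|x-z_D-Tk_\phi|\le\alpha'T$ for all $x\in D$. To a bad quadruple with $x\in D$, assign the number $a\in\delta\N$ for which
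$$
\delta R\le aR-\big(\phi(y-z_D)+r\big)<2\delta R.
$$
Only boundedly many values of $a$ occur. Let $F_j$ be the event that there is a bad quadruple with given $D$ and $a$. It suffices to show that $\sum_j\P(F_j)<\infty$. Put $h=h_j(a)$ and $s=\lfloor h^{1/4}\rfloor$.

On $F_j$, choose the starting point $x$ of such a quadruple with maximal height, breaking ties lexicographically. The event that a given $x$ is chosen depends only on sites of height $\ge\phi(x)$. The event in Lemma \ref{lem-geo}(c), translated so that its bridge runs from $z_D$ to $x$, depends only on sites of height $<\phi(x)$. Hence, with probability at least $c\,\P(F_j)$, the event $F_j$ occurs together with the event of Lemma \ref{lem-geo}(c) for the chosen $x$.

Discard the negligible event that $\tau_y\omega\notin\cX_s$ for some $y\in Q_R$. Concatenate the open bridge from $z_D$ to $x$, the climbs from $x$ to $y$, and the open path of Lemma \ref{lem-geo}(a) from $y$ to height $\phi(z_D)+h$. The last path has to gain a height between $\delta R/2$ and $r+2\delta R$. It stays at heights at least $\phi(x)-s\ge\phi(z_D)$. We obtain $h$-bridges from $z_D$ with a common length at most $h^{3d}$. Therefore
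$$
B_h(\tau_{z_D}\omega)\ge\eta R+Ar-A(T+r+2\delta R)=\eta R/2\ge\eta'h,
$$
where $\eta'>0$ does not depend on $j$. Since $\tau_{z_D}\omega\in\cE_s$, we conclude that $c\,\P(F_j)$ is at most $\P_0(B_h\ge\eta'h)$ plus a negligible term. Proposition \ref{prop-kesten} completes the proof.
\end{proof}

\subsection{Proof of the upper bound.}\label{sec-ub-final}
\begin{prop}\label{prop-ub}
For every $\theta$, almost surely $u_n(\theta)/n\to\Lambda(\theta)$. In particular, $\Lambda$ is convex.
\end{prop}

\begin{proof}
Let $\ell=\max_i\|\phi_i\|$, and let $A$ now be the largest of the constants attached to the forms $\pm\phi_i$.

{\bf Step 1: Cutting a path into climbs.} Fix an integer $r\ge1$ and $\phi=\phi_1$. If the oscillation of $\phi$ along the path is less than $r$, make no cut. Otherwise let $\sigma_0$ be the first time at which the oscillation is at least $r$. Changing the sign of $\phi$ if necessary, assume that $\phi$ is at its running maximum at time $\sigma_0$. Cut at a time $t_0<\sigma_0$ at which $\phi$ is minimal on $[0,\sigma_0]$.

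Let $\sigma_1$ be the first time after $\sigma_0$ at which $\phi$ is at least $r$ below its maximum since $t_0$. If there is no such time, the part after $t_0$ is a $\phi$-climb with drop $r$, and we stop. Otherwise cut at a time $t_1\in[\sigma_0,\sigma_1]$ at which $\phi$ is maximal on $[t_0,\sigma_1]$. The part on $[t_0,t_1]$ is a $\phi$-climb with drop $0$. Repeat with $(-\phi,t_1,\sigma_1)$ in place of $(\phi,t_0,\sigma_0)$.

Each climb obtained has oscillation at least $r$, and so has at least $r/\ell$ steps. The initial part has oscillation less than $r$. Apply the same procedure to the initial part with $\phi_2$, and so on up to $\phi_d$. A path from $0$ is thus written as a path in $Q_r$ followed by $d$ groups of climbs. Each group is either empty, or consists of climbs with drop $0$ followed by one climb with drop $r$.

{\bf Step 2: Summation over scales.} Fix $\delta>0$. Let $W_R$ be the sum of $w_{\lambda+\delta}(\gamma)$ over all finite paths from $0$ in $Q_R$. It is finite by Lemma \ref{lem-loop}. Fix $\beta\in\{1/2,1/4,\dots\}$, and let $R=2^j$ and $r=\beta R$. Apply Proposition \ref{prop-unif} to all $2d$ forms, with $\eta=\delta\beta/(2\ell)$. For large $R$, the sum of $w_{\lambda+\delta}$ over all climbs in $Q_R$ with drop $0$ and at least $r/\ell$ steps is at most
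$$
2d\,|Q_R|^2\,\e^{\eta R}\sum_{m\ge r/\ell}\e^{-\delta m}\le\frac12.
$$
The same sum for drop $r$ is at most $\e^{Ar}/2$. So each group contributes a factor of at most $1+\e^{Ar}$, and Step 1 gives
$$
W_R\le2^d\,\e^{dA\beta R}\,W_{\beta R}\quad\text{for all large }R=2^j.
$$
Iterating down to a finite random scale, we get $\log W_R\le2dA\beta R+o(R)$. Since $\beta$ is arbitrary, $\log W_R=o(R)$.

Finally,$$
\e^{u_n-(\lambda+\delta)n}\le W_R\quad\text{whenever }R\ge\ell n.
$$
So $\limsup u_n/n\le\lambda+\delta$. Let $\delta\downarrow0$ and $\lambda\downarrow\Lambda(\theta)$. The matching lower bound was noted after \eqref{def-Lambda}, and convexity is inherited from $u_n$.
\end{proof}

\section{Identification of the limit: entropy penalization}\label{sec-eq}

Fix $\theta$ and write $L=L_\theta$.

\begin{theorem}[Equivalence of the formulas]\label{thm-eq}
$\Lambda(\theta)=\overline H(\theta)=\inf_g\esssup_\P L(g)$.
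\end{theorem}

The proof rests on two lemmas. The first is the penalized min-max argument of \cite[Section 5]{BMO}. We include a proof in our notation.

\begin{lemma}[Entropy penalization]\label{lem-minmax}
For every $\eps>0$,
$$
\inf_{g\text{ bounded}}\ \eps\log\E\,\e^{L(g)/\eps}\le\overline H(\theta).
$$
\end{lemma}

\begin{proof}
For $q\in\mathcal D$ and bounded $g$, put
$$
\Phi(q,g)=\theta\cdot\xi(q)-\mathfrak I(q)+\E\sum_eq(\cdot,e)\nabla_eg-\eps\,\E[\varrho\log\varrho].
$$
This is affine in $g$. In $q$ it is concave and, by Fatou's lemma, upper semicontinuous in $L^1$. The Gibbs variational principle, applied first to $q/\varrho$ and then to $\varrho$, gives
$$
\sup_q\Phi(q,g)=\eps\log\E\,\e^{L(g)/\eps}.
$$

Let $\lambda$ be smaller than the infimum in the lemma. The sets $K_g=\{q:\Phi(q,g)\ge\lambda\}$ are closed and convex, and $\E[\varrho\log\varrho]$ is bounded on each of them. By the Dunford--Pettis theorem they are weakly compact.

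Suppose that $K_{g_1}\cap\dots\cap K_{g_l}=\emptyset$. Then the convex set of $t\in\R^l$ for which some $q$ satisfies $t_i\le\Phi(q,g_i)$ for all $i$ does not meet $[\lambda,\infty)^l$. A separating hyperplane gives a probability vector $(p_i)$ with $\Phi(q,\sum_ip_ig_i)\le\lambda$ for all $q$. This contradicts the choice of $\lambda$.

By compactness, some $q$ therefore lies in every $K_g$. Replacing $g$ by its multiples shows that $q\in\mathcal M$. Taking $g=0$ and using $\E[\varrho\log\varrho]\ge0$ gives $\overline H(\theta)\ge\lambda$.
\end{proof}

The second lemma takes the place of the sublinear growth of correctors.

\begin{lemma}[Following a line]\label{lem-track}
For every $\lambda<\Lambda(\theta)$ there is $c>0$ such that
$$
\big\|(L(g)-\lambda)_+\big\|_{L^2(\P)}\ge c\quad\text{for all bounded measurable }g.
$$
\end{lemma}

\begin{proof}
{\bf Step 1: Good blocks.} As $\Lambda$ is convex, there is $v$ with $\theta\cdot v-\Lambda^\star(v)=\Lambda(\theta)$. Let $k_*$ be the center of $\cK$. Put $\eta=(\Lambda(\theta)-\lambda)/2$ and $\bar v=v+\delta k_*$, with $\delta>0$ small. Call $(z,m)\in\Z^d\times\N$ \emph{good} if, for every site $x$ with $|x-z|\le3\delta^2m$, there are a site $y$ and a time $t\le2m$ such that
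\begin{equation}\label{eq-good}
|y-z-m\bar v|\le\delta^2m,\qquad
\log P_x^\omega(X_t=y)+\theta\cdot(y-x)-\lambda t\ge\eta m.
\end{equation}
We claim that the events $\{(0,m)\text{ is not good}\}$ are negligible.

Indeed, by Lemma \ref{lem-lb}, outside a negligible event every such $x$ has a site $y'$ with
$$
|y'-x-mv|\le\delta^2m,\qquad\log P_x^\omega(X_m=y')\ge-m(\Lambda^\star(v)+2\delta^2).
$$
The vector $m\bar v-y'$ is within $4\delta^2m$ of $\delta mk_*$. For small $\delta$ it therefore equals $Tk$ with $k\in\cK$ and $T\le2\delta m$. Apply Lemma \ref{lem-steer}, with a union bound over the possible sites $y'$. It gives an open path of at most $10\delta m$ steps from $y'$ to a site $y$ within $\delta^2m$ of $m\bar v$. The left side of the second inequality in \eqref{eq-good} is then at least $m(2\eta-C\delta)$. This proves the claim.

Let $R(\omega)$ be the least integer $R\ge3+\sqrt d/\delta^2$ such that $(0,m)$ is good for all $m\ge R$. By the claim, all moments of $R$ are finite.

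{\bf Step 2: Testing $g$.} Let $f=(L(g)-\lambda)_+$. Iterating the definition of $L$ gives
$$
E_x^\omega\big[\e^{\theta\cdot(X_t-x)+g(\tau_{X_t}\omega)}\big]
\le\exp\Big\{g(\tau_x\omega)+\lambda t+t\max_{|x'-x|\le t}f(\tau_{x'}\omega)\Big\}.
$$
So in the situation of \eqref{eq-good},
\begin{equation}\label{eq-block}
\eta m\le g(\tau_x\omega)-g(\tau_y\omega)+2m\max_{|x'-z|\le3m}f(\tau_{x'}\omega).
\end{equation}

Let $z_n$ be the coordinatewise integer part of $n\bar v$, and let $R_n=R(\tau_{z_n}\omega)$. Set $n_0=0$, $m_0=R_0$, and
$$
n_{i+1}=n_i+m_i,\qquad m_{i+1}=\max\{\lceil m_i/2\rceil,R_{n_{i+1}}\}.
$$
Every pair $(z_{n_i},m_i)$ is good. Starting from $x_0=0$, let $x_{i+1}$ be the site $y$ that \eqref{eq-good} provides for this pair and $x=x_i$. This can be continued indefinitely, since
$$
|x_{i+1}-z_{n_{i+1}}|\le\delta^2m_i+\sqrt d\le3\delta^2m_{i+1}.
$$

Call $i$ \emph{fresh} if $m_i=R_{n_i}$. If $i$ is not fresh, then $m_i\le\frac23m_{i-1}$. Consider a fresh index $i$ together with the non-fresh indices that directly follow it. Their lengths add up to at most $3R_{n_i}$, and the maxima in \eqref{eq-block} involve only sites within distance $CR_{n_i}$ of $z_{n_i}$. Summing \eqref{eq-block} over all $i$ with $n_i<N$, we obtain
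$$
\eta N\le2\|g\|_\infty+6\sum_{n<N}\Psi(\tau_{z_n}\omega),\qquad
\Psi(\omega)=R(\omega)\max_{|x|\le CR(\omega)}f(\tau_x\omega).
$$
Take expectations, divide by $N$, and let $N\to\infty$. By the Cauchy--Schwarz inequality,
$$
\eta\le6\,\E\Psi\le6\,\|f\|_2\sum_{x\in\Z^d}\big\|R\,\mathbf 1_{\{CR\ge|x|\}}\big\|_2.
$$
The last sum is finite and does not depend on $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-eq}]
Let $q\in\mathcal M$. By the Markov property, $u_{n+1}-u_n=L(u_n)$. The Gibbs inequality and invariance give $\E[\varrho L(u_n)]\ge\theta\cdot\xi(q)-\mathfrak I(q)$. Hence
$$
\E[\varrho\,u_n/n]\ge\theta\cdot\xi(q)-\mathfrak I(q).
$$
By Proposition \ref{prop-ub} and dominated convergence, $\Lambda(\theta)\ge\overline H(\theta)$.

Suppose that $\overline H(\theta)<\lambda<\Lambda(\theta)$. For every $\eps>0$, Lemma \ref{lem-minmax} provides a bounded $g$ with $\E\,\e^{(L(g)-\lambda)/\eps}\le1$. Then $\E(L(g)-\lambda)_+^2\le2\eps^2$. For small $\eps$ this contradicts Lemma \ref{lem-track}. Thus $\Lambda(\theta)=\overline H(\theta)$.

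For $\lambda>\Lambda(\theta)$, the function $g=\log\sum_{n\ge0}\e^{u_n-\lambda n}$ is almost surely finite and satisfies $L(g)\le\lambda$. This is the choice made in \cite{RSY17}. Conversely, let $g$ be measurable with $L(g)\le\lambda$ almost surely, and let $g_M$ be its truncation to $[-M,M]$. Since $\nabla_eg_M\le(\nabla_eg)_+$, we have $\e^{L(g_M)}\le\e^\lambda+\e^{|\theta|}$. Also $L(g_M)\to L(g)$ pointwise. So $\|(L(g_M)-\lambda)_+\|_2\to0$, and Lemma \ref{lem-track} gives $\lambda\ge\Lambda(\theta)$.
\end{proof}

\section{Proofs of Theorem \ref{thm-mgf} and Theorem \ref{thm-ldp}}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{thm-mgf}]
By Proposition \ref{prop-ub}, almost surely $u_n(\theta)/n\to\Lambda(\theta)$ for all rational $\theta$. The Lipschitz bound extends this to all $\theta$. Theorem \ref{thm-eq} identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ldp}]
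By Theorem \ref{thm-eq}, $\Lambda^\star=\overline H{}^\star=J^{\star\star}=I$. Since $|X_n/n|\le1$, the upper bound follows from Theorem \ref{thm-mgf} and the exponential Chebyshev inequality (\cite[Theorem 4.5.3]{DZ98}). Lemma \ref{lem-lb} and the Borel--Cantelli lemma give the lower bound almost surely for each open ball with rational center and radius. It then holds for all open sets simultaneously.
\end{proof}

\end{document}
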